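\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathsf m}

\title{Localization in Seven-Dimensional Supergravity with a Conformal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Supersymmetric partition functions of the six-dimensional $(2,0)$ theory are governed at large $N$ by renormalized actions of asymptotically locally AdS$_7$ solutions.
Relative equivariant localization has reproduced this action for the spherical black hole, on the assumption that a reference geometry can be glued on with no boundary contribution.
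We prove that the boundary contribution vanishes for any two supersymmetric solutions of maximal Cartan-gauged supergravity that share their boundary data and a torus symmetry containing the supersymmetric Killing vector.
The topology, boundary metric, magnetic fluxes, and sources for the scalars and the massive 3-form are otherwise unrestricted, and the Killing vector may be null.
The proof completes the Gibbons--Hawking term and the counterterms into an explicit boundary polyform.
The difference of the two actions is then an equivariant Chern--Simons invariant of the glued 7-manifold, which localizes on closed orbits without an eight-dimensional filling.
For black saddles with trivial gauge bundles, the action is proportional to the equivariant volume of the horizon.
This gives a gravitational derivation of the Sasakian-volume formula for every simply connected Sasaki--Einstein horizon at general chemical potentials, and shows that a supersymmetric $S^1\times S^4$ black ring would have the same action as thermal AdS$_7$.
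We also evaluate the action of saddles with magnetic flux.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Maximal gauged supergravity in seven dimensions \cite{PPvN} is a consistent truncation of M-theory on $S^4$ \cite{NVvN}, and its solutions describe the $(2,0)$ theory of $N$ M5-branes at large $N$ \cite{Maldacena}.
A supersymmetric background for this field theory fixes boundary data, and every bulk solution with those data is a candidate saddle of the partition function.
Comparing saddles requires their renormalized actions.
Direct evaluation is laborious even for the spherical black hole \cite{BDHM,BDDH,HR}.
For horizons built from the Sasaki--Einstein spaces $L^{p,q,r}$, the solutions of \cite{BDDH} have a single rotation parameter, and the answer for general chemical potentials was left there as a conjecture.
A formula for toric Sasaki--Einstein spaces was later proposed from the field-theory anomaly polynomial \cite{Hristov}.

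Equivariant localization computes such actions from global data \cite{BGS}, through the Berline--Vergne--Atiyah--Bott (BVAB) formula \cite{BV,AB}.
In odd dimensions, the relative localization of \cite{Odd} expresses the action of a closed manifold through fixed points on a filling of one dimension higher.
Gaar and Levi \cite{GL}, building on \cite{Levi}, constructed the required polyforms for the seven-dimensional Cartan-gauged theory.
They recovered the spherical black-hole action by gluing the solution to thermal AdS$_7$ and filling the resulting 7-sphere with a ball.
Their derivation assumes that the polyforms match smoothly across the gluing and that the supersymmetric Killing vector is non-null.
They point out that it does not establish the cancellation of asymptotic boundary terms, and they leave other topologies, their fillings and the Sasakian-volume interpretation open.

The boundary terms are a real obstacle.
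Two solutions with equal sources have different one-point functions.
These enter the BVAB boundary term, the Gibbons--Hawking term and the counterterms at finite order, so none of the three cancels separately in a subtraction.
In four dimensions their sum is known to vanish \cite{D4}.
In five dimensions, background subtraction has been implemented for $S^1\times S^3$ boundaries and their squashings and quotients \cite{Colombo1,D5,Colombo2,Park}, with an explicit boundary analysis in \cite{Colombo2}, and applied to general toric interiors \cite{Colombo2,CT}.
The general cancellation in odd dimensions is stated as a conjecture in \cite{Odd}.

In this work we prove that in seven dimensions the total boundary term depends only on the boundary data.
We allow an arbitrary supersymmetric conformal boundary with a torus symmetry, and sources for all bosonic fields.
The difference between the actions of two solutions is consequently $2\pi\ii N^3/24$ times a Chern--Simons invariant of the glued manifold, as stated in eq.~\eqref{Main}.
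Neither a filling nor a matching assumption is used.
We also remove the non-null assumption, and show that the absence of zeros of the Killing vector, assumed in \cite{Odd}, is automatic here.
The action of \cite{GL} is the special case in which the glued manifold is $S^7$.
As with any application of localization, the results apply to whichever solutions exist, and we do not prove their existence.

Section~\ref{Setup} sets up the theory and the boundary conditions, and Section~\ref{Boundary} proves the cancellation and the main formula.
Section~\ref{Fixed} reduces that formula to fixed-point data, and Section~\ref{Saddles} applies it to black saddles.
We conclude in Section~\ref{End}.
Appendix~\ref{App} derives the bilinear relations in a form valid for null Killing vectors.

\section{Supersymmetric Asymptotically AdS$_7$ Solutions}
\label{Setup}

We adopt the Euclidean conventions of \cite{GL}, in which all fields may be complex.
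We set their coupling to $g=-1$, so that the AdS radius is one and $N^3=3\pi^2/(16G_N)$.

\subsection{First-Order Theory}

\paragraph{Bosonic action.}
Write the two scalars as $X_{1,2}=e^{u\pm y}$, and set $X=e^u$ and $\varphi^2=10u^2+2y^2$.
We use the first-order description of the massive 3-form $P_{(3)}$ \cite{PPvN}, with $16\pi G_NI_{\rm bulk}=\int\mathcal L$ and
\begin{align}
\label{Lagrangian}
\mathcal L={}&-\star R+5\,\dd u\wedge\star\dd u+\dd y\wedge\star\dd y
+\frac12\sum_IX_I^{-2}F_I\wedge\star F_I+2\star\mathcal V\nn\\
&+\frac12X^{-4}P_{(3)}\wedge\star P_{(3)}
+\frac\ii4P_{(3)}\wedge\big(\dd P_{(3)}-2F_1\wedge F_2\big)
+\frac\ii4A_1\wedge F_1\wedge F_2^2,
\end{align}
where $\mathcal V=X^{-8}-8X^2-4(X_1+X_2)X^{-4}$.
In terms of $G\equiv\ii X^{-4}\star P_{(3)}$, the form equations are
\be
\label{EOM}
\dd P_{(3)}=F_1\wedge F_2+2G,\qquad
\dd(X_I^{-2}\star F_I)=\ii F_J\wedge G,\quad J\neq I.
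\ee
These are the equations of \cite{GL}.
Solving their self-duality condition for the potential of $G$ shows that the two on-shell Lagrangians differ by an exact form.

\paragraph{Killing-spinor equations.}
Define
\begin{gather}
a=\dd u,\qquad p=X^{-2}P_{(3)},\qquad
f=X_1^{-1}F_1+X_2^{-1}F_2,\qquad f_-=X_1^{-1}F_1-X_2^{-1}F_2,\nn\\
\mm=X^{-4}-\tfrac12(X_1+X_2),\qquad \mm_-=-\tfrac12(X_1-X_2).
\end{gather}
A slash denotes Clifford contraction of an $r$-form with weight $1/r!$, and $f_\mu=\iota_\mu f$, $p_\mu=\iota_\mu p$.
A solution is supersymmetric if it carries two spinors $\chi^1,\chi^2$ of opposite R-charge obeying the Killing-spinor equations (KSEs) of \cite{GL},
\begin{subequations}
\label{KSE}
\begin{align}
\label{KSEd}
\Big[\nabla_\mu\mp\ii(A_1+A_2)_\mu\pm\tfrac\ii4\slashed f_\mu-\tfrac12X^{-4}\gamma_\mu
+\tfrac12\gamma_\mu\slashed a-\tfrac14\slashed p_\mu\Big]\chi&=0,\\
\label{KSEa}
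\Big[\mm-\tfrac54\slashed a\mp\tfrac\ii8\slashed f+\tfrac14\slashed p\Big]\chi=0,\qquad
\Big[\mm_--\tfrac14\slashed\partial y\mp\tfrac\ii8\slashed f_-\Big]\chi&=0,
\end{align}
\end{subequations}
with upper signs for $\chi^1$.
We require $\overline{\chi^1}\chi^1=\overline{\chi^2}\chi^2=0$, which is automatic unless $F_1+F_2\equiv0$ \cite{GL}.

\subsection{Action Polyform}

With $\langle\Gamma\rangle\equiv\overline{\chi^1}\Gamma\chi^2$, the neutral bilinears are
\be
S=\langle1\rangle,\quad K=\ii\langle\gamma_{(1)}\rangle,\quad T=\ii\langle\gamma_{(2)}\rangle,\quad
U=\langle\gamma_{(3)}\rangle,\quad V=\langle\gamma_{(4)}\rangle=-\ii\star U.
\ee
The Fierz identities of \cite{GL} imply
\begin{gather}
K^2=-S^2,\qquad \iota_KT=0,\qquad T_\mu{}^\rho T_{\rho\nu}=-S^2g_{\mu\nu}-K_\mu K_\nu,\qquad SU=-K\wedge T,\nn\\
\iota_KU=ST,\qquad \iota_K\star T=\tfrac\ii2T\wedge T=-\ii SV,\qquad S^2\star K=\tfrac\ii6T^3.
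\label{Fierz}
\end{gather}
They were obtained there for $S\neq0$.
However, they are polynomial identities on the product of the two quadrics $\overline{\chi^i}\chi^i=0$, in which $S\neq0$ is dense, so they hold everywhere.

We write the polyforms of \cite{GL} without inverse powers of $S$:
\begin{gather}
\cF_I=F_I+\mu_I,\qquad \mu_I=-X_IS,\qquad Q_I=X_I^{-2}\star F_I-\ii X_I^{-1}U,\nn\\
P=X^2(p+K),\qquad \cG=X^{-2}(\ii\star p-T),\label{Polyforms}\\
\mathcal R=\tfrac12\dd\star a+2\big[(X_1+X_2)X^{-4}+4X^2\big]\star1-\tfrac12\iota_K\star a+(X_1+X_2)\star T.\nn
\end{gather}
Let $\dd_K=\dd-\iota_K$.
Eqs.~\eqref{EOM}, \eqref{Fierz} and \eqref{Linear} give $\dd_K\cF_I=\dd_K\cG=0$ and
\be
\label{Descent}
\dd_KP=\cF_1\cF_2+2\cG,\qquad
\dd_KQ_I=\ii\cF_J\cG+4\ii V,\qquad
\dd_K\mathcal R=-\ii(\cF_1+\cF_2)V.
\ee
It follows that
\be
\label{Phi}
\Phi\equiv\frac14\sum_I\cF_I\wedge Q_I+\mathcal R-\frac\ii4\cF_1\wedge\cF_2\wedge P
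\qquad\text{obeys}\qquad
\dd_K\Phi=-\frac\ii4\cF_1^2\wedge\cF_2^2.
\ee
This is the representative of \cite{GL} adapted to their quartic anomaly class.
As there, the trace of the Einstein equation and the equation for $u$ give on shell
\be
\label{OnShell}
\mathcal L=\Phi_{(7)}+\tfrac\ii4A_1\wedge F_1\wedge F_2^2.
\ee

\subsection{Boundary Data}
\label{Data}

\paragraph{Torus symmetry.}
Let $M$ be the interior of a compact, connected, oriented manifold with boundary $\Sigma$.
We assume that a torus $\mathbb T$ of any rank acts on $M$ and on the two U$(1)$ bundles, preserving the bosonic fields, and that $K\not\equiv0$ lies in its complexified Lie algebra.

Then $K$ has no zeros.
At a zero we would have $S=0$ and $T_\mu{}^\rho T_{\rho\nu}=0$ by eq.~\eqref{Fierz}, and $\nabla_\mu K_\nu=-X^{-4}T_{\mu\nu}$ by eq.~\eqref{nablaK}.
The linearization of $K$ would thus be nilpotent.
It is also diagonalizable, because $\operatorname{Re}K$ and $\operatorname{Im}K$ generate commuting rotations of the tangent space.
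It would therefore vanish, which forces $K\equiv0$.

\paragraph{Asymptotic expansions.}
Near $\Sigma$ we assume the Fefferman--Graham form \cite{dHSS}
\be
\dd s^2=\dd r^2+h(r),\qquad z=e^{-r},\qquad \iota_nA_I=0,\qquad n=\partial_r,
\ee
with $\mathbb T$ preserving $r$.
The vector $K$ is then independent of $r$, so it has no zeros on $\Sigma$ either.
Indices $j,k,l$ refer to an orthonormal frame on the cutoff surface $\Sigma_z$, parallel along $n$, with $\star1=\dd r\wedge\mathrm{vol}_6$.
The extrinsic curvature is $\cK_{jk}=\nabla_jn_k$, with trace $\cK$.
For a 3-form $\beta$ on $\Sigma_z$ we set
\be
\tilde\beta=-\ii\star_6\beta,\qquad \beta^\pm=\tfrac12(\beta\pm\tilde\beta).
\ee

All estimates refer to frame components, hold up to powers of $\log z$, and may be differentiated.
Each tangential frame derivative gains a factor of $z$.
With every source switched on, the expansions give
\begin{gather}
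p^+=O(z),\qquad u,\ y,\ \cK_{jk}-\delta_{jk},\ F_{I\,jk},\ p_{njk}=O(z^2),\qquad p^-,\ F_{I\,nj}=O(z^3),\nn\\
(\partial_r+2)u,\ (\partial_r+2)y=O(z^4).
\label{Falloff}
\end{gather}
The boundary data are the leading coefficients of $h$, $A_I$, $u$, $y$, $p^+$ and $\chi^{1,2}$, together with the torus action on the boundary bundles.

Let $M$ and $M'$ have the same boundary data, and let $\delta$ denote the difference between their fields at equal $z$.
The expansions first differ where the one-point functions appear:
\begin{gather}
\delta u,\ \delta y=O(z^4),\qquad \delta A_{I\,j},\ \delta p_{jkl}=O(z^5),\qquad
\delta h_{jk},\ \delta\cK_{jk},\ \delta p_{njk}=O(z^6),\nn\\
(\partial_r+4)\delta u,\ (\partial_r+4)\delta y=O(z^6),\qquad
\delta F_{I\,nj}=-4\,\delta A_{I\,j}+O(z^7).
\label{Differences}
\end{gather}
At leading order, the radial part of the first of eqs.~\eqref{EOM} gives $\partial_r\delta P^+_{(3)}=2\,\delta P^+_{(3)}-8\,\delta u\,P^+_{(3)}$.
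The coordinate components of $\delta P_{(3)}$ scale as $z^2$, so $\delta P^+_{(3)}=2\,\delta u\,P^+_{(3)}$.
Equivalently,
\be
\label{VevDuality}
\delta\tilde p=-\delta p+O(z^7).
\ee

\paragraph{Renormalized action.}
We add to the bulk action the integral over $\Sigma_z$ of
\be
\label{Counterterms}
\mathcal L_\partial=\mathcal L^0_\partial+\tfrac\ii4P^+_{(3)}\wedge P^-_{(3)},\qquad
\mathcal L_\partial^0=\big(10-2\cK+\varphi^2\big)\mathrm{vol}_6.
\ee
Here $\mathcal L_\partial^0$ contains the Gibbons--Hawking term and the standard volume and scalar counterterms.
The 3-form term cancels the boundary variation $-\frac\ii4P_{(3)}\wedge\delta P_{(3)}$ of eq.~\eqref{Lagrangian} at fixed source.

No other counterterm, divergent or finite, affects $I-I'$.
A scalar density contributes only if its difference is of order $z^6$ or larger.
By eqs.~\eqref{Falloff} and \eqref{Differences}, the only further candidates, up to total derivatives, are $u$ and $y$, alone or multiplied by the boundary Ricci scalar.
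These are absent, since they would give the scalars divergent one-point functions on Einstein solutions.
Thus $I-I'$ is independent of the renormalization scheme.

\section{Localization with a Conformal Boundary}
\label{Boundary}

For $s$-forms on $\Sigma_z$ we write $\simeq$ for equality up to frame components $o(z^s)$.
Such remainders tend to zero as forms on $\Sigma$.
Set $\alpha\equiv\delta A_1+\delta A_2$.

\subsection{Asymptotic Killing Spinors}

Decompose each spinor as $\chi=\chi_++\chi_-$, with $\gamma_n\chi_\pm=\pm\chi_\pm$.
The radial part of eq.~\eqref{KSEd} is
\be
\partial_r\chi=\Big[\tfrac12X^{-4}\gamma_n-\tfrac12a_n+\tfrac14\slashed p_n\Big]\chi
-\Big[\tfrac12\gamma_n\gamma^ja_j\pm\tfrac\ii4\slashed f_n\Big]\chi .
\ee
The first bracket preserves chirality and equals $\frac12\gamma_n+O(z^2)$.
The second reverses chirality and is $O(z^3)$.
Hence $\chi_\pm=O(z^{\mp1/2})$.
The positive-chirality part of the tangential equation is
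\begin{multline}
\label{Tangential}
\Big[D_j\pm\tfrac\ii4f_{jn}+\tfrac12\gamma_j\gamma^ka_k-\tfrac18p_{jkl}\gamma^{kl}\Big]\chi_+\\
=\Big[\tfrac12\cK_{jk}+\tfrac12(X^{-4}+a_n)\delta_{jk}\mp\tfrac\ii4f_{jk}-\tfrac14p_{njk}\Big]\gamma^k\chi_-,
\end{multline}
where $D_j$ is the charged derivative on $\Sigma_z$.
It fixes the leading coefficient of $\chi_-$, so a Killing spinor is determined by its boundary value.

Now take differences in the radial equation.
On $\chi_+$ the first bracket changes by $-2\delta u-\frac12\delta a_n+O(z^6)=O(z^6)$, and on $\chi_-$ by $O(z^4)$.
The second bracket changes by $O(z^5)$.
Integrating from the boundary gives $\delta\chi_+=O(z^{11/2})$ and $\delta\chi_-=O(z^{9/2})$.

We need $\delta\chi_-$ explicitly.
Clifford duality gives $\slashed\beta=\gamma_n\slashed{\tilde\beta}$ for a tangential 3-form.
By eq.~\eqref{VevDuality}, $\delta\slashed p$ therefore annihilates negative-chirality spinors at leading order, and $\delta p_{jkl}\gamma^{kl}\chi_+=\gamma_j\,\delta\slashed p\,\chi_+$.
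In the difference of eq.~\eqref{Tangential}, the term $\mp\ii\alpha_j$ from $D_j$ cancels against $\pm\frac\ii4\delta f_{jn}$, and $\delta(X^{-4}+a_n)=-8\delta u$.
What remains is
\be
\label{deltachi}
\delta\chi_-=4\,\delta u\,\chi_-+\Big(\tfrac12\gamma^j\partial_j\delta u-\tfrac18\delta\slashed p\Big)\chi_++O(z^{13/2}).
\ee

Define the tangential 1-forms
\be
\nu_k\equiv T_{nk},\qquad L_k\equiv K_k+\nu_k=2\ii\,\overline{\chi^1_-}\gamma_k\chi^2_-,\qquad \zeta_k\equiv p_{njk}K^j.
\ee
Bilinears with an odd number of tangential gamma matrices pair equal chiralities, and those with an even number pair opposite ones.
Using also $\tilde U_{jkl}=-V_{njkl}$, we find the following orders:
\be
\label{Orders}
\begin{array}{c|ccc}
&K_j,\ \nu_j,\ U_{jkl}&\ S,\ T_{jk},\ U_{njk}\ &L_j,\ (U-\tilde U)_{jkl}\\ \hline
\text{value}&z^{-1}&1&z\\
\text{difference}&z^5&z^4&z^5
\end{array}
\ee
For a 2-form and a 3-form on $\Sigma_z$ we write $(T\cdot p)_k=T^{jl}p_{jlk}$.
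Substituting eq.~\eqref{deltachi} into $L$ and using $K_n=0$ gives
\be
\label{deltaL}
\delta L_k=8\,\delta u\,L_k-\partial^j\delta u\,T_{jk}-\tfrac14(T\cdot\delta p)_k+O(z^7).
\ee

\subsection{Boundary Polyform}

The cancellation of boundary terms rests on the following local statement.
\textit{The even polyform on $\Sigma_z$}
\be
\label{Theta}
\Theta\equiv\delta\big(\mathcal L^0_\partial+2\star_6T\big)+\ii\,\alpha\wedge U+\tfrac\ii4P\wedge\delta P
\ee
\textit{satisfies}
\be
\label{Cancellation}
\Theta_{(6)}\simeq\delta\mathcal L_\partial,\qquad \delta\Phi+\dd_K\Theta\simeq0.
\ee

The first relation holds because 3-forms of equal duality have zero wedge product.
Both $P_{(3)}\wedge\delta P_{(3)}$ and $\delta(P_{(3)}^+\wedge P_{(3)}^-)$ then equal $P_{(3)}^+\wedge\delta P_{(3)}^-+O(z^8)$.

For the second relation, eqs.~\eqref{Falloff}, \eqref{Differences} and \eqref{Orders} give $\cF_1\cF_2\wedge\delta P\simeq0$ and $\delta(\cF_1\cF_2)\wedge P\simeq0$.
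We may therefore drop the last term of $\Phi$, and eq.~\eqref{Descent} gives
\begin{align}
\label{PdP}
\tfrac\ii4\dd_K(P\wedge\delta P)&\simeq\tfrac\ii2\big(\cG\wedge\delta P-P\wedge\delta\cG\big)\nn\\
&\simeq\tfrac\ii2\Big[\big(4\,\delta u\,(p+K)+\delta p\big)\wedge(\ii\star p-T)-(p+K)\wedge\delta(\ii\star p-T)\Big].
\end{align}
No 1-form terms are left, so only degrees five and three need to be checked.

\paragraph{Degree five.}
We represent the 5-form $\star_6v$ by the components $v_k$, and denote this by an arrow.
For a bulk 2-form $\beta$ one has $\star\beta\to\beta_{nk}$.
For forms on $\Sigma_z$, with $\beta$ of degree two,
\be
\label{Dictionary}
\iota_K\mathrm{vol}_6\to K_k,\quad
\dd\star_6\beta\to-D^j\beta_{jk},\quad
\alpha\wedge\star_6\beta\to-\alpha^j\beta_{jk},\quad
\beta\wedge p\to-\tfrac\ii2(\beta\cdot\tilde p)_k .
\ee
Let $\Phi_{(5)}-\iota_K\mathcal L_\partial^0+2\,\dd\star_6T\to\psi$.
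Suppressing the free index where it is clear, we have
\be
\label{psi1}
\psi=-\tfrac14Sf_{nk}-\tfrac18f\cdot\tilde U-\tfrac12a_nK+(X_1+X_2)\nu+(2\cK-10-\varphi^2)K-2D^jT_{jk}.
\ee
Three exact identities hold on $\Sigma_z$:
\begin{subequations}
\begin{align}
\label{E1}
\cK_{kj}K^j={}&-\tfrac12Sf_{nk}-X^{-4}\nu-a_nK-\tfrac12\zeta,\\
\label{E2}
D^jT_{jk}={}&\cK_{kj}\nu^j-\cK\nu-5X^{-4}K-5a_n\nu-5a^jT_{jk}\nn\\
&+\tfrac12f\cdot U+\tfrac12f^{nj}U_{njk}-\tfrac12T\cdot p-\tfrac12p_{njk}\nu^j,\\
\label{E3}
0={}&2\mm\nu+\tfrac52a_nK+\tfrac18f\cdot\tilde U+\tfrac14Sf_{nk}-\tfrac14T\cdot\tilde p+\tfrac12\zeta.
\end{align}
\end{subequations}
The first and third are the $nk$ components of eqs.~\eqref{nablaK} and \eqref{Rank2}.
The second is the tangential trace of eq.~\eqref{nablaT}, using $\nabla_jT_{kl}=D_jT_{kl}+\cK_{jk}\nu_l-\cK_{jl}\nu_k$.

Insert eq.~\eqref{E2} into eq.~\eqref{psi1} with $\nu=L-K$, eliminate $\cK_{kj}K^j$ by eq.~\eqref{E1}, and add five times eq.~\eqref{E3}.
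Since $2X^{-4}+4(X_1+X_2)=10+2\varphi^2$ up to cubic terms, this gives
\begin{align}
\label{psi2}
\psi={}&\Big[10a^jT_{jk}+(10+10a_n+8\mm)L\Big]
+\Big[T\cdot\big(p-\tfrac54\tilde p\big)+\tfrac12\zeta\Big]\nn\\
&+\Big[\varphi^2K-\tfrac12f\cdot U-f^{nj}U_{njk}\Big]+\cdots.
\end{align}
The dots stand for multiples of $(\cK_{kj}-\delta_{kj})L^j$, $(\cK-6)L$, $p_{njk}L^j$ and $f\cdot(U-\tilde U)$, and for $K$ times terms at least cubic in $u,y$.
Each of these has a difference $O(z^7)$.
All terms in eq.~\eqref{psi2} are $O(z)$, so the difference between the two Hodge stars is also negligible.

We now take the difference of each bracket, up to $O(z^7)$.
For the first we use $\delta\mm=-5\delta u$, $\delta a_n=-4\delta u$ and eq.~\eqref{deltaL}, and obtain $-\frac52T\cdot\delta p$.
By eq.~\eqref{VevDuality}, the second gives $\frac94T\cdot\delta p-\frac14\delta T\cdot p+\frac12\delta\zeta$.
Their sum is $-\delta\Pi$, where
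\be
\Pi\equiv\tfrac14T\cdot p-\tfrac12\zeta .
\ee
In the third bracket, the tangential part of $\delta f$ is $\dd\alpha-\delta u\,f-\delta y\,f_-$.
The leading orders of eq.~\eqref{E3} and of its counterpart under the replacement \eqref{Flavour} are
\be
\tfrac12f\cdot U=-20uK+4\Pi+O(z^3),\qquad \tfrac12f_-\cdot U=-4yK+O(z^3).
\ee
The terms proportional to $K$ cancel $\delta\varphi^2K=(20u\,\delta u+4y\,\delta y)K$.
Altogether,
\be
\label{deltapsi}
\delta\psi=-\delta\Pi+4\,\delta u\,\Pi-\tfrac12\dd\alpha\cdot U+4\alpha^jU_{njk}+O(z^7).
\ee

The last two terms of $\Theta$ supply the opposite contributions.
On $\Sigma_z$, eq.~\eqref{dU} gives $\dd U=-4V+O(z^2)$, with $V=-\ii\star_6\iota_nU$.
Using eq.~\eqref{Dictionary}, and $\star p=\star_6\iota_np$ in eq.~\eqref{PdP}, we find up to $O(z^7)$
\be
\ii\,\dd(\alpha\wedge U)\to\tfrac12\dd\alpha\cdot U-4\alpha^jU_{njk},\qquad
\tfrac\ii4\big[\dd_K(P\wedge\delta P)\big]_{(5)}\to\delta\Pi-4\,\delta u\,\Pi.
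\ee
These cancel eq.~\eqref{deltapsi}.

\paragraph{Degree three.}
Since $\dd\mu_I=\iota_KF_I$, the function $\delta\mu_I+\iota_K\delta A_I$ is independent of $r$.
It vanishes at the boundary, so $\iota_K\alpha=2(\delta S+S\delta u)+O(z^6)$.
Eq.~\eqref{Fierz} gives $\iota_K\star_6T=-\ii\nu\wedge T$.
The four contributions are therefore
\begin{align}
\delta\Phi_{(3)}&\simeq-\tfrac\ii2K\wedge\delta T,&
-\ii\,\iota_K(\alpha\wedge U)&\simeq-2\ii(\delta S+S\delta u)U,\nn\\
-2\,\delta(\iota_K\star_6T)&\simeq-2\ii K\wedge\delta T,&
\tfrac\ii4\big[\dd_K(P\wedge\delta P)\big]_{(3)}&\simeq\tfrac\ii2K\wedge\delta T-2\ii\,\delta u\,K\wedge T.
\end{align}
Their sum is $\simeq-2\ii\,\delta(K\wedge T+SU)-2\ii\,\delta u\,(K\wedge T+SU)$, which vanishes by eq.~\eqref{Fierz}.
This proves eq.~\eqref{Cancellation}.

\subsection{Gluing and Action Difference}

Glue the two conformal compactifications into the closed manifold $\cM=M\cup_\Sigma(-M')$.
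The potentials and moment maps approach common boundary values with $O(z^2)$ corrections to their coordinate components, so they are $C^1$ on $\cM$.
The metric, $P$ and $\Phi$ are not glued.
We normalize the equivariant curvatures as $c_I=-\cF_I/\pi$, so that their 2-form parts are Chern forms.
Their 0-form parts are $b_I/2\pi$, where $b_I=-2\mu_I$ are the R-symmetry weights of \cite{GL}.

Since $K$ has no zeros, there is an invariant complex 1-form $\eta$ on $\cM$ with $\iota_K\eta=1$.
One choice is the dual of $\bar K/|K|^2$ in an auxiliary invariant Riemannian metric.
Then
\be
\sigma\equiv\frac{\eta}{\dd_K\eta}=-\eta\wedge\sum_{s=0}^3(\dd\eta)^s,\qquad \dd_K\sigma=1,
\ee
and any polyform $\beta$ satisfies
\be
\label{Homotopy}
\beta=\dd_K(\sigma\wedge\beta)+\sigma\wedge\dd_K\beta.
\ee
Let $\mathrm{CS}(\cM)\in\mathbb C/\mathbb Z$ be the Chern--Simons invariant of the class $c_1^2c_2^2$ \cite{CS}.
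For global potentials it is the complex number $\pi^{-4}\int_\cM A_1\wedge F_1\wedge F_2^2$.
In general it defines the contribution of the last term of eq.~\eqref{OnShell} to $I-I'$, with the usual integer ambiguity.

We can now state the main result.
\textit{Any two supersymmetric solutions that obey the conditions of Section~\ref{Data} and have the same boundary data satisfy}
\be
\label{Main}
I-I'=\frac{2\pi\ii N^3}{24}\,\mathcal C(\cM),\qquad
\mathcal C(\cM)\equiv\mathrm{CS}(\cM)-\int_\cM\sigma\wedge c_1^2\wedge c_2^2 .
\ee
\textit{The quantity $\mathcal C$ depends only on $\cM$, on the two gauge bundles, and on $K$ with its lift to them.}

To prove the formula, apply eq.~\eqref{Homotopy} to $\Phi$ on the cut-off manifolds $M_z$ and $M_z'$, and to $\Theta$ on the closed manifold $\Sigma_z$.
Stokes' theorem gives
\be
\delta\int_{M_z}\Phi+\int_{\Sigma_z}\Theta
=\delta\int_{M_z}\sigma\wedge\dd_K\Phi+\int_{\Sigma_z}\sigma\wedge\big(\delta\Phi+\dd_K\Theta\big).
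\ee
As $z\to0$, the last integral vanishes by eq.~\eqref{Cancellation}, because $\sigma$ is regular on $\Sigma$.
The left-hand side tends to $16\pi G_N(I-I')-\frac\ii4\pi^4\,\mathrm{CS}(\cM)$ by eqs.~\eqref{OnShell} and \eqref{Cancellation}.
The remaining term tends to $-\frac\ii4\pi^4\int_\cM\sigma\wedge c_1^2c_2^2$ by eq.~\eqref{Phi}.
Expressing $G_N$ through $N$ yields eq.~\eqref{Main}.

For the invariance, two choices of $\sigma$ with $\dd_K\sigma=1$ differ by $\sigma-\sigma'=\dd_K(\sigma'\wedge\sigma)$, which does not change the integral.
A change of invariant connection at fixed lift is $c_1\to c_1+t\,\dd_K\beta$, with $\beta$ a global invariant 1-form.
Under this change,
\be
\frac{\dd\mathcal C}{\dd t}=2\int_\cM\beta\wedge c_1c_2^2-2\int_\cM\sigma\wedge\dd_K\big(\beta\wedge c_1c_2^2\big)=0
\ee
by eq.~\eqref{Homotopy}, and likewise for $c_2$.
In particular, $I-I'$ is unchanged by supersymmetric deformations of the boundary metric and sources that preserve $K$ and its lift.

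\section{Fixed-Point Formulae}
\label{Fixed}

\paragraph{Equivariant fillings.}
Suppose that the torus action and the equivariant bundles extend over some $W$ with $\partial W=\cM$.
Then $\mathrm{CS}(\cM)=\int_Wc_1^2c_2^2$, and the second term of $\mathcal C$ removes the BVAB boundary term.
Hence
\be
\label{Filling}
\mathcal C=\sum_{Z\subset W}\int_Z\frac{c_1^2\wedge c_2^2}{e_K(NZ)},
\ee
where $Z$ runs over the fixed components.
A normal plane of weight $\varepsilon$ contributes $\varepsilon/2\pi$ plus its Chern form to $e_K$.
This is the formula of \cite{Odd,GL}, now established for the renormalized action.
Every such filling gives the same value modulo integers.

\paragraph{Closed orbits.}
A filling is not needed.
The torus has no fixed points on $\cM$ and only finitely many isotropy algebras, so it contains a circle whose $2\pi$-periodic generator $\xi$ has no zeros.
Choose a real invariant 1-form $\theta$ with $\iota_\xi\theta=1$, and let $w=\iota_K\theta$.
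By the invariance of $\mathcal C$ we may use unitary connections, and add multiples of $\theta$ to them so that their moment maps for $\xi$ vanish.
The $c_I$ then descend to the orbifold $B=\cM/\mathrm U(1)_\xi$.
The Chern--Simons invariant of these connections is a real constant $\kappa_\xi$, independent of $K$ and of the additive constants in $\mu_I$.

For $K$ close to $\xi$ the function $w$ has no zeros, and we may take $\sigma=\theta/(\dd\theta-w)$.
Integrating over the circle and applying the orbifold BVAB formula \cite{Meinrenken} gives
\be
\label{Orbits}
\mathcal C=\kappa_\xi+\sum_{Z\subset B}\frac{2\pi}{d_Z}\int_Z\frac{c_1^2\wedge c_2^2}{(w-\dd\theta)\wedge e_K(NZ)}.
\ee
Here $Z$ runs over the $\mathbb T$-fixed components, and $d_Z$ is the order of the stabilizer in U$(1)_\xi$.
The right-hand side is rational in $K$.
The left-hand side is holomorphic on the connected set of all $K$ without zeros, as one sees by using $\eta/\iota_K\eta$ with $\eta$ locally fixed.
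The formula therefore holds whenever its denominators are nonzero.

For an effective action of $\mathbb T=\mathrm U(1)^4$, the components $Z$ are the isolated one-dimensional orbits.
None lies in $\Sigma$, since a 3-torus cannot act effectively on a five-dimensional normal space.
The sum thus splits between $M$ and $M'$.
Up to a constant phase of $e^{-I}$ and a term common to all solutions with the given boundary data,
\be
\label{Toric}
I=\frac{2\pi\ii N^3}{24}\sum_{\text{orbits in }M}\frac{b_1^2\,b_2^2}{d\,w\,\varepsilon_1\varepsilon_2\varepsilon_3},
\ee
where $\varepsilon_j$ and $b_I$ are the normal and R-symmetry weights of $K-w\xi$ at the orbit.
Localization on closed orbits goes back to \cite{GNT}, and an auxiliary circle is used in this way in five-dimensional supergravity in \cite{Colombo1,Odd}.

\section{Black Saddles}
\label{Saddles}

We now take $\Sigma=S^1\times Y$, with $\phi_0\sim\phi_0+2\pi$ on the circle.
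Let $E$ be a compact 6-manifold with $\partial E=Y\sqcup(-H)$, and consider solutions with
\be
\label{Topology}
M=(S^1\times E)\cup(D^2\times H),\qquad K=2\pi\ii\,\partial_{\phi_0}+\omega,
\ee
where $\omega$ acts on $E$.
The horizon $H$ may be disconnected.

\subsection{Horizon Volume}

\paragraph{The vacuum.}
Let $Y$ be a simply connected Sasaki--Einstein manifold with Reeb vector $\xi_Y$.
The reference solution is
\be
\dd s^2=(1+\rho^2)\dd\tau^2+\frac{\dd\rho^2}{1+\rho^2}+\rho^2\dd s_Y^2,
\ee
with $X_I=1$, $p=0$, flat gauge fields and $K\propto\ii\partial_\tau+\xi_Y$.
Since $T=-\frac12\dd K$ here, the last of eqs.~\eqref{Fierz} fixes the orientation to be $\dd\rho\wedge\dd\tau\wedge\mathrm{vol}_Y$.
A twisted identification of $\tau$ brings $K$ to the form in eq.~\eqref{Topology}.

Unless $Y=S^5$, this solution has a conical singularity, and we define its action $I_{\rm vac}$ by removing $\rho<\rho_0$ and sending $\rho_0\to0$.
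On the whole vacuum we choose the closed form $\eta=\eta_0\equiv\dd\phi_0/2\pi\ii$.
The excision then adds only the integral of $\eta_0\wedge\Phi_{(5)}=2\eta_0\wedge\star T$ over $\rho=\rho_0$.
This is $O(\rho_0^5)$, so eq.~\eqref{Main} still applies.

\paragraph{Trivial gauge bundles.}
If the bundles on $M$ are trivial, averaging over $\mathbb T$ gives global invariant potentials with $\cF_I=\frac12\Delta_I+\dd_KA_I$.
The constants $\Delta_I$ are the chemical potentials of \cite{GL}.
As $b_1(Y)=0$, we may take $A_I$ to be a constant multiple of $\dd\phi_0$ on $\Sigma$ and in the vacuum.
We can then deform $A_I$ to zero without generating a term at $\rho_0$, which leaves
\be
\mathcal C=\frac{\Delta_1^2\Delta_2^2}{(2\pi)^4}\int_M\eta\wedge(\dd\eta)^3.
\ee
On the horizon $K=\omega$, so $\omega$ has no zeros there, and $H$ carries an invariant 1-form with $\iota_\omega\eta_H=1$.
Take $\eta=\eta_0$ on $S^1\times E$ and $\eta=t\eta_0+(1-t)\eta_H$ on $D^2\times H$, where $t$ rises from $0$ near the centre of the disc to $1$ near its edge.
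On $D^2\times H$,
\be
\eta\wedge(\dd\eta)^3=3(1-t)^2\,\dd t\wedge\eta_0\wedge\eta_H\wedge(\dd\eta_H)^2 .
\ee
Integration gives
\be
\label{Horizon}
I-I_{\rm vac}=\frac{N^3}{24}\,\Delta_1^2\Delta_2^2\;\mathbb V_H(\omega),\qquad
\mathbb V_H(\omega)\equiv\frac1{(2\pi)^3}\int_H\eta_H\wedge(\dd\eta_H)^2 .
\ee

\paragraph{Sasaki--Einstein horizons.}
For $M=D^2\times Y$ the bundles are necessarily trivial, since they are flat on the simply connected $Y$.
When $\omega$ is a Reeb vector, $\pi^3\mathbb V_Y(\omega)$ is the Sasakian volume of \cite{MSY1,MSY2}.
For complex $\omega$ it is the analytic continuation of that volume.
This holds whether or not $Y$ is toric.
In the toric case, with cyclically ordered normals $v_a=(1,\ast,\ast)$, the volume formula of \cite{MSY1} gives
\be
\label{Sasaki}
I-I_{\rm vac}=\frac{N^3}{24}\frac{\Delta_1^2\Delta_2^2}{q(\omega)}
\sum_a\frac{\det(v_{a-1},v_a,v_{a+1})}{\det(\omega,v_{a-1},v_a)\det(\omega,v_a,v_{a+1})}.
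\ee
Here $q(\omega)$ is the charge under $\omega$ of the holomorphic 3-form of the cone, which in this basis is the first component of $\omega$.

The chemical-potential constraint extends in the same generality.
Label the spinors so that $\chi^1$ has Kosmann derivative $\mathcal L_\omega\chi^1=\frac\ii2q(\omega)\chi^1$ at the boundary, and hence everywhere.
The gauge-covariant invariance proved in \cite{GL} reads $\mathcal L_K\chi^1=\frac\ii2(\Delta_1+\Delta_2)\chi^1$.
It applies near the boundary, where $S\neq0$, and extends to $M$ because both sides solve the KSEs.
The fixed-set argument of \cite{GL}, applied at the centre of the disc, gives $\mathcal L_{\partial_{\phi_0}}^2=-\frac14$ on Killing spinors.
Together these imply
\be
\label{Constraint}
\Delta_1+\Delta_2-q(\omega)=\pm2\pi\ii .
\ee

For $Y=S^5$ we have $\mathbb V_Y=1/(\omega_1\omega_2\omega_3)$, and we recover the action of \cite{GL}, which agrees with the direct computations in \cite{BDHM,BDDH}.
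For $Y=L^{p,q,r}$, eq.~\eqref{Sasaki} gives the gravitational action for three independent angular potentials, the case left open in \cite{BDDH}.
Eqs.~\eqref{Sasaki} and \eqref{Constraint} agree with the $N^3$ term and the constraint proposed for toric $Y$ in eqs.~(2.10) and (2.8) of \cite{Hristov}.

\paragraph{Rings and multiple horizons.}
Let $Y=S^5$ and $\omega_1\omega_2\omega_3\neq0$.
Take $E$ to be the exterior of a compact invariant domain $\Omega\subset\mathbb C^3$, with any number of components.
We may extend $\eta_H$ over $\mathbb C^3\setminus\{0\}$ with $\iota_\omega\eta_H=1$.
The 6-form $(\dd\eta_H)^3$ is annihilated by $\iota_\omega$ and therefore vanishes, so $\eta_H\wedge(\dd\eta_H)^2$ is closed.
For trivial bundles, Stokes' theorem gives
\be
I-I_{\rm vac}=\frac{N^3}{24}\frac{\Delta_1^2\Delta_2^2}{\omega_1\omega_2\omega_3}\quad\text{if }0\in\Omega,
\qquad\quad I-I_{\rm vac}=0\quad\text{if }0\notin\Omega .
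\ee
Additional horizons around a central black hole thus leave its action unchanged.
For a single black ring, with $\Omega=S^1\times D^5$ a neighbourhood of a circular orbit, the Mayer--Vietoris sequence gives $H^2(M,\mathbb Z)=0$.
The bundles are then automatically trivial, and a supersymmetric saddle with this $S^1\times S^4$ horizon has exactly the action of thermal AdS$_7$.

\subsection{Magnetic Fluxes}

If the reference solution is a smooth $S^1\times E'$, then $\cM$ bounds $W=D^2\times\big(E'\cup_Y(-E)\big)$.
We consider two cases in which $W=D^6\times C$ for a Riemann surface $C$, with weights $(2\pi\ii,\omega_1,\omega_2)$ on $D^6$.
Restriction from $W$ to $\cM=S^5\times C$ is an isomorphism on equivariant $H^2$, so the bundles extend.
Let $n_I=\int_Cc_I$ be their fluxes.
Eq.~\eqref{Filling} gives
\be
I-I'=\frac{N^3}{24}\frac{(2\pi)^3}{\omega_1\omega_2}\int_Cc_1^2\wedge c_2^2 .
\ee

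First let $Y=S^5$, and let $\Omega$ be a tubular neighbourhood of a 3-sphere in $\mathbb C^2\times\{0\}$.
The horizon is $S^3\times S^2$, and $C=S^2$ is rotated with weight $\omega_3$.
Its poles are the origins of $E'$ and $E$.
We have $b_I=-\Delta_I$ at the first pole and hence $b_I=-\Delta_I-n_I\omega_3$ at the second, so
\be
I-I_{\rm vac}=\frac{N^3}{24}\,
\frac{\Delta_1^2\Delta_2^2-(\Delta_1+n_1\omega_3)^2(\Delta_2+n_2\omega_3)^2}{\omega_1\omega_2\omega_3}.
\ee
This has the form of a gluing of gravitational blocks \cite{HHZ}.
Such a horizon can contribute a new action to the superconformal index only if it carries magnetic flux.

Next let $Y=S^3\times C$, with $C$ of genus $\mathsf g>1$ and $\omega$ acting only on $S^3$.
This is the twisted compactification of \cite{MN}, whose boundary has nonzero gauge curvature and scalar sources, so eq.~\eqref{Cancellation} is needed with these sources present.
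For $M=D^2\times Y$ and $M'=S^1\times D^4\times C$, with $\Delta_I=-b_I$ on the fixed surface,
\be
I-I'=-\frac{N^3}{12}\,\frac{\Delta_1\Delta_2\,(n_1\Delta_2+n_2\Delta_1)}{\omega_1\omega_2},
\ee
whatever the size of $C$.
For $n_I=\mathsf g-1$ and $\Delta_I=\Delta$ this equals $-\frac{16}{27}a_{\rm 4d}\,\Delta^3/(\omega_1\omega_2)$, where $a_{\rm 4d}=\frac9{32}(\mathsf g-1)N^3$ is the central charge of the $\mathcal N=1$ fixed point of \cite{MN}.
It matches the AdS$_5$ black-hole action of \cite{CCMM}, whose chemical potentials have the opposite sign.

\section{Conclusions}
\label{End}

We have shown that renormalized actions of supersymmetric solutions of seven-dimensional Cartan-gauged supergravity with common boundary data differ by an equivariant Chern--Simons invariant.
The essential step is eq.~\eqref{Cancellation}, in which the Gibbons--Hawking term and the counterterms cancel all dependence of the BVAB boundary term on one-point functions.
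This replaces the gluing assumption of \cite{GL} by a proof, and extends their result to arbitrary topology, fluxes and boundary sources.
It also answers their questions about admissible fillings and the Sasakian volume.

For this theory, the result establishes the conjecture of \cite{Odd} up to a term common to all solutions with the same boundary data.
That term drops out of every comparison between saddles.
We have not shown that it can be removed by a covariant supersymmetric counterterm, which would be needed for a holographic derivation of the supersymmetric Casimir energy.
The existence of the new saddles of Section~\ref{Saddles} and the extension of the boundary polyform to higher-derivative terms also remain open.

\appendix
\section{Appendices}

\subsection{Bilinear Relations without the Non-Null Condition}
\label{App}

The relations below use only the KSEs and Clifford algebra, and involve no division by $S$.
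Clifford duality gives $\langle\gamma_{(5)}\rangle=-\star T$, $\langle\gamma_{(6)}\rangle=\star K$ and $\langle\gamma_{(7)}\rangle=\ii\star S$.
We write $\beta\diamond\beta'=\iota^\mu\beta\wedge\iota_\mu\beta'$, and $\lrcorner$ denotes contraction with a 2-form, with weight $1/2$.

\paragraph{Algebraic relations.}
The first of eqs.~\eqref{KSEa} and its Majorana conjugate give, for any $\Gamma$,
\be
\Big\langle\Gamma\big(\mm-\tfrac54\slashed a+\tfrac\ii8\slashed f+\tfrac14\slashed p\big)\Big\rangle
=\Big\langle\big(\mm+\tfrac54\slashed a+\tfrac\ii8\slashed f+\tfrac14\slashed p\big)\Gamma\Big\rangle=0 .
\ee
Their difference at rank 0 gives $\iota_Ka=0$.
Their difference at rank 3 and their sums at ranks 2, 4 and 6 give
\begin{subequations}
\label{Algebraic}
\begin{align}
\label{Rank2}
0&=2\mm T+\tfrac52a\wedge K-\tfrac14f\lrcorner V+\tfrac14Sf-\tfrac\ii2T\lrcorner\star p-\tfrac12\iota_Kp,\\
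p\diamond T&=5a\wedge T-\tfrac12f\diamond U-\ii\,\iota_K\star p,\\
p\diamond U&=4\mm V+5a\wedge U+\tfrac\ii2\iota_K\star f-\tfrac12f\wedge T+\ii S\star p,\\
p\diamond\star T&=-4\mm\star K+5a\wedge\star T+\tfrac\ii2f\wedge V.
\end{align}
\end{subequations}
The second of eqs.~\eqref{KSEa} gives the same relations after the replacement
\be
\label{Flavour}
(\mm,a,f,p)\longmapsto(\mm_-,\tfrac15\dd y,f_-,0).
\ee
Its difference at rank 1 gives in addition $2S\,\dd y+\iota_Kf_-=0$.

\paragraph{Differential relations.}
Eq.~\eqref{KSEd} and its Majorana conjugate give
\be
\nabla_\mu\langle\Gamma\rangle=\Big\langle\tfrac\ii4\{\slashed f_\mu,\Gamma\}-\tfrac12X^{-4}[\gamma_\mu,\Gamma]
-\tfrac12\big(\slashed a\gamma_\mu\Gamma+\Gamma\gamma_\mu\slashed a\big)-\tfrac14[\slashed p_\mu,\Gamma]\Big\rangle .
\ee
Evaluating this rank by rank, we obtain $\dd S=-\frac12\iota_Kf-Sa$ and
\begin{subequations}
\begin{align}
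\label{nablaK}
2\nabla_\mu K_\nu={}&\big(-Sf-2X^{-4}T-2a\wedge K+\iota_Kp\big)_{\mu\nu},\\
\label{nablaT}
\nabla_\mu T_{\nu\rho}={}&-\tfrac12f_\mu{}^\lambda U_{\lambda\nu\rho}-2g_{\mu[\nu}\big(X^{-4}K+\iota_aT\big)_{\rho]}-(a\wedge T)_{\mu\nu\rho}\nn\\
&+\tfrac12\big(p_{\mu\nu\lambda}T^\lambda{}_\rho-p_{\mu\rho\lambda}T^\lambda{}_\nu\big),\\
\dd T={}&\tfrac12f\diamond U-3a\wedge T+p\diamond T,\\
\dd U={}&f\wedge T-4X^{-4}V-4a\wedge U+p\diamond U,\\
\dd\star T={}&-\ii f\wedge V+6X^{-4}\star K-6a\wedge\star T+p\diamond\star T.
\end{align}
\end{subequations}
We eliminate the $p\,\diamond$ terms with eqs.~\eqref{Algebraic}, and separate the two Cartan factors by adding or subtracting the relations that follow from the second algebraic KSE.
With $J\neq I$, the result is
\begin{subequations}
\label{Linear}
\begin{align}
\dd(X_IS)&=-\iota_KF_I,\qquad\quad \dd(X^{-2}T)=-\iota_KG,\\
\dd(X^2K)&=-S(X_1F_2+X_2F_1)-2X^{-2}T+\iota_KP_{(3)},\\
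\label{dU}
\dd(X_I^{-1}U)&=-4V+\ii X_I^{-2}\iota_K\star F_I+X^{-2}F_J\wedge T+SX_JG,\\
\dd(X_I\star T)&=-\ii F_I\wedge V+2\big(X_IX^{-4}+2X^2\big)\star K.
\end{align}
\end{subequations}
Where $S\neq0$, these reduce to the relations of \cite{GL} by eq.~\eqref{Fierz}.

\end{document}
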